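# A short proof of Puninski's theorem on the Ziegler spectrum of the $A_\infty$ curve singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puninski classified the indecomposable pure-injective Cohen–Macaulay modules over $F[[x,y]]/(x^2)$. We give a one-page proof, which constructs an explicit projection from any nonzero Cohen–Macaulay module onto a module in his list. It uses no model theory, no Auslander–Reiten theory and no prior classification. It also shows that the hypothesis of pure-injectivity is unnecessary. We then give short proofs of his results on the topology of the spectrum and on the nilpotency index of the radical.

## 1. Introduction

### Notation

Let $V$ be a complete discrete valuation ring with uniformizer $y$ and fraction field $K$. Put
$$R=V[x]/(x^2),\qquad Q=K[x]/(x^2).$$
For $V=F[[y]]$, the ring $R$ is the $A_\infty$ singularity $F[[x,y]]/(x^2)$.

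Following [Pu], an $R$-module $M$, not necessarily finitely generated, is *Cohen–Macaulay* (CM) if no nonzero element is killed by both $x$ and $y$. This is equivalent to $M$ being torsion-free over $V$: if $u\ne0$ and $yu=0$, then $u$ or $xu$ is a nonzero element killed by both. We regard a torsion-free $V$-module $N$ as a submodule of $KN=K\otimes_VN$.

Consider the subrings
$$R_n=V+y^{-n}Vx\subseteq Q\qquad(0\le n\le\infty),\quad\text{where } y^{-\infty}V:=K.$$
Thus $R_0=R$, and $\widetilde R:=R_\infty$ is the integral closure of $R$ in $Q$. Make $V$ and $K$ into $R$-modules by letting $x$ act as zero, and put
$$\mathcal L=\{R_0,R_1,R_2,\dots\}\cup\{V,\ \widetilde R,\ K,\ Q\}.$$
In the notation of [Pu], $I_n=(x,y^n)=y^nR_n\cong R_n$ for finite $n$, while $I_\infty=xR\cong V$ and $G=K$.

Let $\mathrm{ZCM}$ be the CM part of the Ziegler spectrum of $R$. Its points are the isomorphism classes of indecomposable pure-injective CM modules.

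### The main theorem

**Theorem 1.** *Every nonzero CM module has a direct summand isomorphic to a member of $\mathcal L$. The members of $\mathcal L$ are indecomposable, pure-injective and pairwise non-isomorphic. Hence $\mathrm{ZCM}=\mathcal L$, and the points that are not finitely generated are exactly $\widetilde R$, $Q$ and $K$.*

### Previous work

Let $V=F[[y]]$, with $F$ algebraically closed of characteristic different from $2$. The finitely generated indecomposable CM modules were classified by Buchweitz, Greuel and Schreyer [BGS]. The equality $\mathrm{ZCM}=\mathcal L$ is due to Puninski [Pu, Theorem 5.3]. He also determined the topology, showed that the Cantor–Bendixson rank and the m-dimension are $2$, and showed that the radical of the category of finitely generated CM modules has nilpotency index $\omega+2$.

Puninski's classification proceeds in four steps:

1. Start from the finitely generated indecomposables and the morphisms between them.
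2. Compute an interval in the lattice of pp-formulas and show that it is distributive.
3. Apply Ziegler's theory of indecomposable pp-types [Z] to the filters in that interval, and identify a module realizing each filter.
4. Treat the modules killed by $x$ using the known Ziegler spectrum of $V$.

Los and Puninski [LP] apply the same method to $D_\infty$. Later papers such as [N] and [BWZ, §7.A] quote the classification from [Pu], and I know of no other proof of it. Hiramatsu [H] computes the related Krull–Gabriel dimension of the stable category for hypersurfaces of countable CM type.

### What is new

The proof in §2 replaces all four steps by the choice of one linear form. Its only inputs beyond linear algebra are two textbook facts:

* divisible $V$-modules are injective;
* $\operatorname{End}_V(K/V)=V$, because $V$ is complete.

The conclusion is also stronger than that of [Pu]. It classifies *all* indecomposable CM modules, pure-injective or not. It holds over every complete discrete valuation ring, so it covers characteristic $2$ and the ring $\mathbb Z_p[x]/(x^2)$. The finitely generated classification is a consequence of the proof rather than an input.

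Two classical ideas are used. Lemma 2 is the splitting lemma for complete discrete valuation rings, going back to Prüfer and Kaplansky (see [K]), and we prove it by Matlis duality [M]. Passing to the largest overring that acts on a module, and then splitting off a copy of that ring, is Bass's strategy for finitely generated modules [B].

Sections 3 and 4 give direct proofs of Puninski's other results listed above. They are not needed for Theorem 1. We do not discuss his geometric picture of the category (Ringel's quilt).

## 2. Proof of Theorem 1

Write $E=K/V$.

**Lemma 2.** *If $N$ is a torsion-free $V$-module and $z\in N\setminus yN$, there is a $V$-linear map $f:N\to V$ with $f(z)=1$.*

*Proof.* Since $z\notin yN$, we have $Kz\cap N=Vz$. So $a\mapsto az$ embeds $E$ in $KN/N$. As $E$ is injective, this embedding has a left inverse $\rho$. For $u\in N$, the map $a\mapsto\rho(au)$ is an endomorphism of $E$, so it is multiplication by a unique $f(u)\in V$. The map $f$ is $V$-linear and $f(z)=1$. ∎

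### Splitting off a summand

Let $M\neq0$ be a CM module and put $Z=\{u\in M:xu=0\}$.

**Case 1: $M=yM$.** Then $M$ is a $K$-vector space with a square-zero operator $x$. Choose a basis $(xm_i)$ of $xM$ and extend it by elements $z_j$ to a basis of $Z$. Then $M=\bigoplus_i Qm_i\oplus\bigoplus_j Kz_j$ is a direct sum of copies of $Q$ and $K$.

**Case 2: $M\ne yM$ and $xM=xyM$.** The second condition gives $M=Z+yM$, so there is $z\in Z\setminus yM$. Lemma 2 gives $f:M\to V$ with $f(z)=1$. The ideal $f(xM)$ of $V$ equals $yf(xM)$, so it is zero. Hence $f$ is $R$-linear, with $R$-linear section $a\mapsto az$. So $V$ is a summand of $M$.

**Case 3: $xM\ne xyM$.** Put
$$n=\sup\{k\ge 0: xM\subseteq y^kM\}\le\infty,$$
so that $R_nM\subseteq M$. We first find $m\in M$ and a $V$-linear map $f$ satisfying
$$f:M\to y^{-n}V,\qquad f(xM)\subseteq V,\qquad f(xm)=1.\tag{1}$$

* If $n<\infty$, choose $m$ with $xm\notin y^{n+1}M$. Then $y^{-n}xm\in M\setminus yM$. Lemma 2 gives $g:M\to V$ sending this element to $1$. Take $f=y^{-n}g$.
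* If $n=\infty$, choose $m$ with $xm\notin y(xM)$. Lemma 2 gives a map $xM\to V$ sending $xm$ to $1$. As $K$ is injective, it extends to $f:M\to K$.

Now define
$$\pi:M\to R_n,\quad \pi(u)=f(xu)+f(u)\,x,\qquad\qquad \iota:R_n\to M,\quad\iota(r)=rm.$$
By (1), $\pi$ takes values in $R_n$. It is $R$-linear because $\pi(xu)=f(xu)x=x\pi(u)$.

The composite $\pi\iota$ agrees with multiplication by $\pi(m)$ on $R$. It therefore does so on all of $R_n$, since $R_n/R$ is torsion and $R_n$ is torsion-free. But
$$\pi(m)=1+f(m)x$$
is a unit of $R_n$, with inverse $1-f(m)x$. So $\pi\iota$ is an automorphism, and $R_n$ is a summand of $M$.

### Properties of the members of $\mathcal L$

*They are indecomposable.* Each embeds in $Q$. Every nonzero submodule of $Q$ meets $Kx$ nontrivially, and any two nonzero $V$-submodules of $Kx$ meet nontrivially.

*They are pure-injective.* Let $D$ be the exact functor $\operatorname{Hom}_V(-,E)$. For every $R$-module $N$, the $R$-module $DN$ is pure-injective, because $\operatorname{Hom}_R(-,DN)\cong D(-\otimes_RN)$ sends pure monomorphisms to surjections. The evaluation map $N\to DDN$ is bijective for $N=V$ and $N=E$, hence for $N=K$ by the five lemma. As a $V$-module, each $M\in\mathcal L$ is a finite direct sum of copies of $V$ and $K$. So the $R$-linear map $M\to DDM$ is bijective, and $M$ is pure-injective.

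*They are distinct.* The $V$-module $H(M)=Z/xM$ takes the values
$$H(R_n)\cong V/y^nV\ \ (n<\infty),\quad H(\widetilde R)\cong K/V,\quad H(V)=V,\quad H(K)=K,\quad H(Q)=0.\tag{2}$$
This separates all members except $R_0$ and $Q$, and of these two only $Q$ is divisible by $y$.

Finally, $R$ is finite over $V$ and $K$ is not. So the members that are not finitely generated are $\widetilde R$, $Q$ and $K$. This proves Theorem 1. ∎

## 3. The topology

A *pp-formula* $\varphi(u)$ asserts the solvability of a finite homogeneous $R$-linear system in $u$ and further unknowns. It defines a subgroup $\varphi(M)$ of each module $M$. The sets
$$\{M:\varphi(M)\not\subseteq\psi(M)\}$$
form a basis of open sets for the Ziegler topology [Z, Pr].

Since pp-formulas commute with products and direct limits, an inclusion $\varphi(M)\subseteq\psi(M)$ passes to products, direct limits and direct summands. Thus:

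> $(*)$ A point obtained from members of $X\subseteq\mathrm{ZCM}$ by products, direct limits and direct summands lies in the closure of $X$.

Put $O_n=\{R_k:n\le k<\infty\}$.

**Theorem 3.** *The sets in the middle column below form a basis of open neighbourhoods of the point on the left. In rows 2–4, $n$ ranges over all integers $n\geq0$.*

| Point | Neighbourhoods | Defining condition on $M$ |
|---|---|---|
| $R_n$, $n<\infty$ | $\{R_n\}$ | $xM\cap y^nM\not\subseteq xyM+y^{n+1}M$ |
| $\widetilde R$ | $O_n\cup\{\widetilde R\}$ | $xM\cap y^nM\not\subseteq xyM$ |
| $V$ | $O_{n+1}\cup\{V\}$ | $y^nZ\not\subseteq xM+y^{n+1}Z$ |
| $K$ | $O_{n+1}\cup\{\widetilde R,V,K\}$ | $y^nZ\not\subseteq xM$ |
| $Q$ | $O_0\cup\{\widetilde R,Q\}$ | $xM\ne0$ |

*The points of Cantor–Bendixson rank $0$ are the $R_n$ with $n<\infty$. Those of rank $1$ are $\widetilde R$ and $V$, and those of rank $2$ are $K$ and $Q$. In particular, $\mathrm{ZCM}$ has Cantor–Bendixson rank $2$.*

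*Proof.* **The listed sets are open.** All subgroups in the last column are defined by pp-formulas, so it suffices to check that each condition defines the stated set.

Rows 3 and 4 say that $y^nH(M)\ne y^{n+1}H(M)$ and that $y^nH(M)\neq0$, respectively. They are read off from (2). Row 5 is clear.

The conditions in rows 1 and 2 fail on $V$, $K$ and $Q$, where $xM=xyM$. For $M=R_k$ with $k\le\infty$, the set $xM\setminus xyM$ consists of the unit multiples of $x$, and $x\in y^nM$ exactly when $n\le k$. So the condition in row 2 says $k\ge n$, and the condition in row 1 says $k=n$.

**They form neighbourhood bases.** We prove three closure relations using $(*)$.

(a) *The point $Q$ lies in the closure of each $R_k$ with $k\le\infty$, and $K$ lies in the closure of $V$.* Indeed, $KM$ is the direct limit of $M\xrightarrow{y}M\xrightarrow{y}\cdots$.

(b) *The point $K$ lies in the closure of $\widetilde R$.* Let $P=\widetilde R^{\mathbb N}$ and $z=(y^{-k}x)_k$. The submodule $Kz\cong K$ of $P$ meets $xP=(Vx)^{\mathbb N}$ trivially, so it embeds in $P/xP$. This embedding splits because $K$ is injective over $V$. The composite $P\to P/xP\to Kz$ is an $R$-linear retraction.

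(c) *If $S\subseteq\mathbb N$ is infinite, then $\widetilde R$ and $V$ lie in the closure of $\{R_k:k\in S\}$.* The module $\widetilde R$ is the directed union of these $R_k$. For $V$, consider the CM module
$$P=\prod_{k\in S}R_k\Big/\bigoplus_{k\in S}R_k=\varinjlim_j\prod_{k\in S,\ k\ge j}R_k,$$
and let $z$ be the class of $(y^{-k}x)_k$. Then $xz=0$ and $z\notin yP$. Lemma 2 gives $f:P\to V$ with $f(z)=1$. Since $xR_k\subseteq y^jR_k$ for $k\geq j$, we have $xP\subseteq y^jP$ for every $j$. Hence $f(xP)=0$. So $f$ is $R$-linear and $V$ is a summand of $P$.

Now let $U$ be open. If $U$ contains $\widetilde R$ or $V$, then by (c) it contains some $O_n$. If $U$ contains $K$, then by (a) and (b) it contains $V$ and $\widetilde R$, and hence some $O_n$. If $U$ contains $Q$, then by (a) it contains $O_0\cup\{\widetilde R\}$. This proves the claim about bases.

It follows that the isolated points are exactly the members of $O_0$. In the remaining set $\{\widetilde R,V,K,Q\}$, the isolated points are exactly $\widetilde R$ and $V$. What then remains is the discrete space $\{K,Q\}$. ∎

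The table also gives the m-dimension, by the same general theorem that Puninski uses [Pr, Corollary 5.3.60]. It states the following for a closed subset $X$ of a Ziegler spectrum. Suppose that every isolated point of every closed $Y\subseteq X$ is isolated in $Y$ by a *minimal pair*, meaning a pair of pp-formulas with none strictly between them modulo equivalence on $Y$. Then the m-dimension of the lattice of pp-formulas of $X$ equals the Cantor–Bendixson rank of $X$.

**Corollary 4.** *The lattice of pp-formulas of the theory of CM modules has m-dimension $2$.*

*Proof.* If $N$ is isolated in a closed set $Y\subseteq\mathrm{ZCM}$, it is isolated by a condition $\varphi(M)\not\subseteq\psi(M)$ from its row of the table. In rows 1–3, $\varphi(N)/(\varphi\wedge\psi)(N)\cong V/yV$, and pp-definable subgroups are $V$-submodules. In rows 4 and 5 this quotient is one-dimensional over $K$, and pp-definable subgroups of $N$ are $K$-subspaces. On all other points of $Y$ the quotient is zero. So the pair $\varphi\wedge\psi<\varphi$ is minimal on $Y$, and the cited theorem applies. ∎

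## 4. The radical

By Theorem 1 and induction on rank, every finitely generated CM module is a finite direct sum of copies of $V$ and of the $R_n$ with $n<\infty$. These modules have the local endomorphism rings $V$ and $R_n$. So the radical $\operatorname{rad}$ of the category of finitely generated CM modules is the ideal generated by the non-isomorphisms between them.

As in [Pu], put $\operatorname{rad}^\omega=\bigcap_k\operatorname{rad}^k$ and $\operatorname{rad}^{\omega+j}=(\operatorname{rad}^\omega)^{j+1}$.

**Theorem 5.** *We have $(\operatorname{rad}^\omega)^2\ne0$ and $(\operatorname{rad}^\omega)^3=0$. That is, the nilpotency index of $\operatorname{rad}$ is $\omega+2$.*

*Proof.* For every $k$, the map $R\to V$, $a+bx\mapsto a$, factors through the chain of proper inclusions $R_0\subset R_1\subset\dots\subset R_k$. Likewise the map $V\to R$, $a\mapsto ax$, factors through $y^kR_k\subset\dots\subset yR_1\subset R$. So both maps lie in $\operatorname{rad}^\omega$. Their composite $R\to R$ is multiplication by $x$, which is nonzero.

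For the second claim, filter the indecomposables by
$$(F^0,F^1,F^2,F^3)=\begin{cases}(R_n,\ R_n\cap Kx,\ R_n\cap Kx,\ 0)&\text{for }R_n,\\ (V,\ V,\ 0,\ 0)&\text{for }V.\end{cases}$$
It suffices to show that every map in $\operatorname{rad}^\omega$ between indecomposables sends $F^i$ into $F^{i+1}$ for $i=0,1,2$.

*Maps $V\to R_n$ and $R_n\to V$.* The former land in $R_n\cap Kx$ and the latter kill $R_n\cap Kx$, as required.

*Maps $V\to V$.* By the previous case, every composite $V\to R_n\to V$ is zero. Hence $\operatorname{rad}^k(V,V)\subseteq y^kV$, and $\operatorname{rad}^\omega(V,V)=0$.

*Maps $R_m\to R_n$.* Such a map is multiplication by some $a+bx\in R_n$ with $y^{n-m}a\in V$. Let $v$ be the valuation of $K$, and give the map the weight
$$v(a)+v(y^{n-m}a)=2v(a)+n-m\ \in\ \mathbb N\cup\{\infty\}.$$
Weights add under composition, and the weight of a sum is at least the minimum of the weights. Weight $0$ forces $m=n$ and $a\in V^\times$, so it occurs only for isomorphisms. A map factoring through $V$ has $a=0$, and so has infinite weight.

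Thus every map in $\operatorname{rad}^k(R_m,R_n)$ has weight at least $k$, and every map in $\operatorname{rad}^\omega(R_m,R_n)$ has $a=0$. Such a map lands in $R_n\cap Kx$ and kills $R_m\cap Kx$, as required. ∎
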